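\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\im{{\rm Im}\,}

\begin{document}

\title{An Exact Sum Rule for Axion Photon Oscillations and the Least Magnetic
Energy Needed for Conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The axion photon system in a static magnetic field $B(z)$ can be viewed as a
complex field in an analog electric potential, which breaks charge conjugation
and so causes mixing. We determine how much mixing a given magnet can produce.
For any profile and any axion mass $m$ we prove a sum rule that equates a
frequency integral of positive scattering quantities to $\pi g^2U/2$, where $U$
is the magnetic energy per unit area. It holds to all orders in the coupling
$g$, and includes reflected waves and frequencies below the axion threshold. It
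implies that the forward and backward conversion probabilities obey
$\int_m^\infty[-(1-v)\ln(1-P_f-P_b)-2v\ln(1-P_b)]\,d\omega<\pi g^2U/2$, where
$v$ is the axion velocity. We then construct magnets that approach equality for
arbitrarily prescribed $P_f(\omega)$ and $P_b(\omega)$. The least energy needed
for any conversion spectrum is therefore known exactly. Twisting the field
cannot lower it.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The axion \cite{axion} arose from the strong CP problem and is now also a
leading dark matter candidate. Most searches for it use its coupling to
${\bf E}\cdot{\bf B}$, through which axions and photons oscillate into each
other in a magnetic field \cite{Sikivie,RS}. This is the basis of helioscopes
and of ``light shining through a wall'' experiments \cite{LSW}.

Guendelman \cite{G} combined the axion and the photon into one complex field.
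He showed that, to first order, the magnet acts on this field as an electric
potential. The potential breaks charge conjugation, whose eigenstates are the
axion and the photon, and so they mix. For equal axion and photon masses there
is also a continuous duality \cite{duality}, and the correspondence was later
made exact by removing the ``sea gull'' term of scalar QED \cite{global}.

The amount of mixing of a massive axion is known in two complementary cases.
Adler, Gamboa, M\'endez and L\'opez-Sarri\'on \cite{Adler} solved the full wave
equations to all orders for a piecewise constant field; see also \cite{Smarra}.
For an arbitrary profile, Marsh, Matthews, Reynolds and Carenza \cite{Marsh}
related the integrated conversion probability to the magnetic energy, at leading
order in $g$ and for relativistic forward waves. Lasenby's energy bound on dark
matter absorption, averaged over the axion mass, is also a leading order result
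\cite{Lasenby}. Periodic and helical magnets are known to restore coherence at a
chosen frequency \cite{Sikivie,LSW,AMR}.

In this article we treat an arbitrary profile to all orders, using the full wave
equations. We obtain the sum rule (\ref{sumrule}), the bound (\ref{bound}) on
conversion, and a proof that this bound is optimal for every conversion spectrum.

Our method is that of trace formulas \cite{ZF}, and two limits of the problem
belong to known theory. For relativistic forward waves the mixing equations
become the Zakharov-Shabat system, whose trace formula gives minimum energy
pulses in magnetic resonance \cite{Epstein}. For $m=0$ they become the energy
dependent Schr\"odinger equations of \cite{JJK}. Neither limit covers the full
problem, which has four coupled waves and a threshold. There the usual trace
formula has no definite sign below threshold, and above threshold it sees only
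reflection. The new step is to combine it with a second identity, which charge
conjugation provides. To our knowledge the resulting sum rule and its optimality
have not appeared before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Action and Equations of Motion}

We use the geometry of \cite{G}: a static field $B(z)$ along $x$, in vacuum, and
small waves depending on $t$ and $z$. If $\phi$ is the axion and $A$ the
$x$-polarization of the photon, the quadratic action is
\be
S=\int dz\,dt\,\Bigl[\tfrac12\pa_\mu A\pa^\mu A+\tfrac12\pa_\mu\phi\pa^\mu\phi
-\tfrac12m^2\phi^2+\beta\phi\,\pa_tA\Bigr],\qquad \beta=gB .
\label{action}
\ee
We take $m>0$. We assume only that $\beta$ is real, square integrable and zero
outside a finite interval, which we may take to be $[0,L]$. The magnetic energy
per unit area is $U=\frac12\int B^2dz$.

For time dependence $e^{-i\omega t}$ put $A=ia$ and $u=(\phi,a)^T$. Then
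\be
u''+(K^2+\omega\beta\sigma)u=0,\qquad
K=\begin{pmatrix}k&0\\0&\omega\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{eom}
\ee
Here $k=\sqrt{\omega^2-m^2}$, with $\im k>0$ for $\im\omega>0$ and boundary
values on the real axis. For $\omega>m$ the axion velocity is $v=k/\omega$.

Let $F$ be the matrix solution equal to $e^{iKz}$ for $z\ge L$. It satisfies
\be
F(z)=e^{iKz}-\int_z^L\omega K^{-1}\sin[K(z'-z)]\,\beta(z')\sigma F(z')\,dz' .
\label{volterra}
\ee
For $z\le0$ it has the form $e^{iKz}M+e^{-iKz}N$, with
\be
M=1+\frac{\omega}{2i}K^{-1}\int_0^Le^{-iKz}\beta\sigma F\,dz .
\label{M}
\ee
For $\omega>m$ the Wronskians $F^\dagger F'-F'^\dagger F$ and $F^TF'-F'^TF$ are
constant. Hence $M^\dagger KM=K+N^\dagger KN$ and $M^TKN=N^TKM$. So $M$ is
invertible, and the flux normalized transmission and reflection matrices
\be
{\sf t}=K^{1/2}M^{-1}K^{-1/2},\qquad {\sf r}=K^{1/2}NM^{-1}K^{-1/2}
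\ee
obey
\be
{\sf t}^\dagger{\sf t}+{\sf r}^\dagger{\sf r}=1,\qquad {\sf r}^T={\sf r}.
\label{unitarity}
\ee
A photon arriving from the left is transmitted as a photon with probability
$T=|{\sf t}_{22}|^2$. It becomes a forward axion with probability
$P_f=|{\sf t}_{12}|^2$, and a backward axion with probability
$P_b=|{\sf r}_{12}|^2$. For $0<\omega<m$ the axion wave is evanescent, and
$T=|(M^{-1})_{22}|^2\le1$ is the transmission probability of the only open channel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Complex Field, Charge Conjugation and Analyticity}

With $\psi=(\phi+iA)/\sqrt2$ and $V=\beta/2$, the Lagrangian in (\ref{action})
is, up to a time derivative,
\be
|(\pa_t+iV)\psi|^2-|\pa_z\psi|^2-V^2|\psi|^2-\tfrac14m^2(\psi+\psi^*)^2 .
\label{complex}
\ee
The first two terms are the scalar QED analog of \cite{G}. The third cancels its
sea gull term \cite{global}. The eigenvectors of $\sigma$ are the particle and
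the antiparticle, and charge conjugation acts on $u$ as $C={\rm diag}(1,-1)$.

We will work with the two functions
\be
D=\det M,\qquad E=M_{11}.
\ee
They are related to the scattering probabilities by
\be
T=|E/D|^2\quad(\omega>0),\qquad
|D|^{-2}=\det(1-{\sf r}^\dagger{\sf r})\le1\quad(\omega>m).
\label{DE}
\ee
We need three of their properties.

{\it (i) $D$ has no zeros for $\im\omega>0$.} A zero would give a nonzero
solution of (\ref{eom}) that decays at both ends. Multiplying by $u^\dagger$ and
integrating,
\be
\omega^2\int|u|^2dz+\omega\int\beta\,u^\dagger\sigma u\,dz
-\int(|u'|^2+m^2|\phi|^2)\,dz=0 .
\ee
This quadratic has real coefficients and positive discriminant, so $\omega$ would
be real.

{\it (ii) $kE$ is an entire function of $k$, and $E=1$ at $k=im$.} Since
$C\sigma C=-\sigma$, charge conjugation reverses the sign of $\omega$ in
(\ref{eom}), and the $C$-even element $E$ is insensitive to that sign.
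Explicitly, put $a=\omega\hat a$ in the first column of $F$. Then
\be
-\phi''-k^2\phi=(k^2+m^2)\beta\hat a,\qquad
-\hat a''-(k^2+m^2)\hat a=\beta\phi ,
\ee
with $\phi=e^{ikz}$ and $\hat a=0$ for $z\ge L$. The equations and the data are
entire in $k$, and $2ikE=ik\phi(0)+\phi'(0)$. At $k=im$ the first equation is
free, so $E=1$. Combining $C$ with complex conjugation also shows that
$|D(\omega)|$ and $|E(k)|$ are even on their real axes.

{\it (iii) $kD/(k+im)$ and $kE/(k+im)$ are bounded for $\im\omega\ge0$.} There
$k$ and $\omega$ lie in the same quadrant, so $|k-\omega|\le|k+\omega|$. The
product of these two numbers is $m^2$, so $|k-\omega|\le m$. Therefore the
kernels $\omega K^{-1}\sin(Kx)e^{i\lambda x}$, with $\lambda=k$ or $\omega$, are
bounded uniformly in $\omega$ and in $0\le x\le L$. Iterating (\ref{volterra})
shows that $Fe^{-iKz}$ is uniformly bounded on $[0,L]$. By (\ref{M}) the second
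row of $M$ is bounded and the first is $O(1+1/|k|)$, which proves the claim.

We also use the factorization of bounded analytic functions \cite{Duren}. Let
$f\not\equiv0$ be bounded and analytic for $\im\zeta>0$. Suppose it continues
analytically across the real axis except at finitely many points, where it
vanishes at most like a power. Then
\be
\ln|f(\zeta)|=\frac1\pi\int_{-\infty}^\infty
\frac{\im\zeta\,\ln|f(x)|}{|x-\zeta|^2}\,dx
-\sum_j\ln\Bigl|\frac{\zeta-\zeta_j^*}{\zeta-\zeta_j}\Bigr|-\tau\,\im\zeta .
\label{PJ}
\ee
The $\zeta_j$ are the zeros in the upper half plane, counted with multiplicity,
and the sum and the integral converge absolutely. The constant $\tau$ is
nonnegative, and vanishes if $f(iy)$ has a nonzero limit as $y\to\infty$.

The factor $k/(k+im)$ has positive real part, so it obeys (\ref{PJ}) with the
integral term alone. Near $\omega=\pm m$ the function $kD$ is analytic in $k$.
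Consequently (\ref{PJ}) applies to $D$ as a function of $\omega$, and to $E$ as a
function of $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sum Rule}

We begin with $D$ at imaginary frequency $\omega=iy$, in the manner of
\cite{KS}. Put $\kappa=\sqrt{y^2+m^2}$ and
\be
G_0={\rm diag}\bigl[(\kappa^2-\pa_z^2)^{-1},(y^2-\pa_z^2)^{-1}\bigr],\qquad
Q=y\,G_0^{1/2}\beta\sigma\,G_0^{1/2}.
\ee
The operator $Q$ is self adjoint. It is of trace class, because
$G_0^{1/2}|\beta|^{1/2}$ is Hilbert-Schmidt.

The Jost-Pais identity \cite{JP} takes the form $D(iy)=\det(1-iQ)$. To see this,
replace $\beta$ by $\xi\beta$, and let $F_-$ be the solution equal to $e^{-iKz}$
for $z\le0$. The Wronskian ${\cal W}=F_-^TF'-F_-'^TF$ equals $2iKM$.
Differentiating (\ref{eom}) gives
$\pa_\xi{\cal W}=\int F_-^T\omega\beta\sigma F\,dz$. The Green function at
coincident points is $-F{\cal W}^{-1}F_-^T$, and as an operator it is
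$G_0^{1/2}(1-i\xi Q)^{-1}G_0^{1/2}$. Thus
$\pa_\xi\ln D=-\Tr[(1-i\xi Q)^{-1}iQ]$, and integrating from $\xi=0$ to $1$ gives
the identity.

It follows that $\ln|D(iy)|^2=\Tr\ln(1+Q^2)$. This differs from $\Tr Q^2$ by at
most $\frac12(\Tr Q^2)^2$, and
\be
y\,\Tr Q^2=\frac{y^2}{2\kappa}\iint\beta(z)\beta(z')\,
e^{-(\kappa+y)|z-z'|}\,dz\,dz'\ \longrightarrow\ \frac12\int\beta^2dz
\qquad(y\to\infty).
\ee
In particular $|D(iy)|\to1$, so $\tau=0$ for $D$. By (i), Eq.~(\ref{PJ}) reads
\be
y\ln|D(iy)|^2=\frac2\pi\int_0^\infty\frac{y^2}{\omega^2+y^2}\ln|D|^2\,d\omega .
\ee
Let $y\to\infty$, using dominated convergence for $\omega<m$ and monotone
convergence for $\omega>m$. We obtain
\be
\int_0^\infty\ln|D|^2\,d\omega=\frac\pi4\int\beta^2dz=\frac\pi2g^2U .
\label{first}
\ee

Eq.~(\ref{first}) does not yet limit conversion. Below threshold $\ln|D|$ has no
definite sign, and above threshold it involves only ${\sf r}$. We therefore turn
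to $E$. Let $k_j$ be its zeros in $\im k>0$ and $\tau$ its constant in
(\ref{PJ}). Let $\Omega(k)=\sqrt{k^2+m^2}$, with $\im\Omega\ge0$.

The frequencies $0<\omega<m$ correspond to $k=i\kappa$, where now
$\kappa=\sqrt{m^2-\omega^2}$. By (ii) these are interior points of the domain of
$E$, so (\ref{PJ}) can be averaged over them. The necessary integrals are
$\int_0^m\kappa\,d\omega=\pi m^2/4$ and
\be
\int_0^m\frac{\kappa\,d\omega}{k^2+\kappa^2}
=\frac\pi2\Bigl(1-\frac k{\Omega(k)}\Bigr),\qquad
\int_0^m\ln\Bigl|\frac{k+i\kappa}{k-i\kappa}\Bigr|\,d\omega
=\pi\,\im\bigl[k-\Omega(k)\bigr].
\label{integrals}
\ee
The first follows from the substitution $\omega=m\sin\vartheta$. For the second,
differentiate $\int_0^m\ln[(k+i\kappa)/(k-i\kappa)]\,d\omega$ in $k$, use the
first, and fix the constant at $k=\infty$. It extends to the segment $(0,im]$ by
continuity. The average of (\ref{PJ}) is then
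\be
\int_0^m\ln|E|^2d\omega=\int_0^\infty(1-v)\ln|E|^2dk
-2\pi\sum_j\im[k_j-\Omega(k_j)]-\frac\pi2\tau m^2 .
\label{average}
\ee

Next evaluate (\ref{PJ}) at $k=im$, where $E=1$. Since $m^2/(k^2+m^2)=1-v^2$,
\be
0=\int_0^\infty(1-v^2)\ln|E|^2dk
-\pi m\sum_j\ln\Bigl|\frac{k_j+im}{k_j-im}\Bigr|-\pi\tau m^2 .
\label{zero}
\ee
Subtracting (\ref{zero}) from (\ref{average}) and using $v\,dk=d\omega$, we find
\be
\int_0^m\ln|E|^2d\omega+\int_m^\infty(1-v)\ln|E|^2d\omega=Z,\qquad
Z=2\pi\sum_jH(k_j)+\frac\pi2\tau m^2,
\label{second}
\ee
where
\be
H(k)=\frac m2\ln\Bigl|\frac{k+im}{k-im}\Bigr|-\im k+\im\Omega(k).
\ee

The function $H$ is harmonic in the upper half plane cut along $(0,im]$. It
vanishes on the real axis and at infinity. On the cut it equals
$m\,{\rm artanh}(\kappa/m)-\kappa>0$, and it tends to $+\infty$ at $im$. By the
minimum principle $H>0$ throughout the upper half plane. Hence $Z\ge0$.

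Finally, insert $\ln|E|^2=\ln T+\ln|D|^2$ in (\ref{second}), and use (\ref{DE})
and (\ref{first}). This gives our first result: {\it for every profile $B(z)$ and
to all orders in $g$,}
\be
\int_0^m\ln\frac1T\,d\omega
+\int_m^\infty\Bigl[(1-v)\ln\frac1T
+v\ln\frac1{\det(1-{\sf r}^\dagger{\sf r})}\Bigr]d\omega+Z
=\frac\pi2\,g^2U ,
\label{sumrule}
\ee
{\it and every term on the left is nonnegative.}

The right side equals $\pi\int V^2dz$. It is thus fixed by the coefficient of the
term in (\ref{complex}) that the first order analogy leaves out.

The constant $\tau$ vanishes unless $\int\beta\,dz$ is an odd multiple of $\pi$.
Indeed, as $k\to i\infty$ the kernels in (iii) tend boundedly to $i/2$ for $x>0$.
The first column of $Fe^{-iKz}$ then tends to that of
$\exp(-i\sigma\int_z^LVdz')$, so that $E\to\cos\int Vdz$.

Two limits serve as checks. For $m=0$ the particle and the antiparticle decouple,
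with transmission probabilities $T_\pm$. The proof of (\ref{first}) still applies
and gives $\int_0^\infty\ln(1/T_+T_-)\,d\omega=\pi g^2U/2$, which is
(\ref{sumrule}) with $v=1$ and $Z=0$. At lowest order,
$P_{f,b}=|\int\beta e^{i(\omega\mp k)z}dz|^2/4v$, and the integrand in
(\ref{sumrule}) becomes $(1-v)P_f+(1+v)P_b$. Its integral is $\pi g^2U/2$ by
Plancherel's theorem. The relativistic forward limit of this last relation is the
one in \cite{Marsh}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Energy Needed for Conversion}

Unitarity gives $T\le1-P_f-P_b$. To bound the determinant we use the symmetry of
${\sf r}$. By Takagi's factorization \cite{HJ}, ${\sf r}=O^T{\rm diag}(s_i)O$,
with $O$ unitary and $1>s_1\ge s_2\ge\dots\ge0$. For orthonormal vectors $e$ and
$e'$,
\be
|e^T{\sf r}\,e'|\le\sum_is_i\,\frac{|(Oe)_i|^2+|(Oe')_i|^2}2\le\frac{s_1+s_2}2 ,
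\label{takagi}
\ee
because the weights add up to $1$ and none exceeds $1/2$. So
$\sqrt{P_b}\le(s_1+s_2)/2$. As $\ln(1-s^2)$ is concave and decreasing,
\be
\det(1-{\sf r}^\dagger{\sf r})\le(1-s_1^2)(1-s_2^2)\le(1-P_b)^2 .
\label{detbound}
\ee

Moreover, the first term of (\ref{sumrule}) is strictly positive unless
$\beta=0$. At small $\omega$ an incident photon has $a=1+O(\omega)$ inside the
magnet, and induces $\phi=\omega(m^2-\pa_z^2)^{-1}\beta+O(\omega^2)$. Its
reflection amplitude is therefore
\be
\frac i2\int e^{i\omega z}\beta\phi\,dz
=\frac{i\omega}2\int\beta\,(m^2-\pa_z^2)^{-1}\beta\,dz+O(\omega^2),
\ee
which is not zero. We conclude that {\it every nonzero magnet obeys}
\be
\frac\pi2\,g^2U>W[P_f,P_b]\equiv\int_m^\infty
\Bigl[(1-v)\ln\frac1{1-P_f-P_b}+2v\ln\frac1{1-P_b}\Bigr]d\omega .
\label{bound}
\ee

For example, suppose $P_f\ge P_0$ throughout a band $(\omega_1,\omega_2)$. Then
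\be
g^2U>\frac2\pi\,
\Bigl[\omega-k+m\arccos\frac m\omega\Bigr]_{\omega_1}^{\omega_2}\,
\ln\frac1{1-P_0}.
\label{band}
\ee
If the band is the whole range $\omega>m$, this becomes
\be
g^2U>\Bigl(1-\frac2\pi\Bigr)\,m\,\ln\frac1{1-P_0}.
\label{all}
\ee
Lowest order theory would give $P_0$ in place of the logarithm. It thus
underestimates the energy by a factor that diverges as $P_0\to1$.

The bound also holds for a transverse field whose direction varies with $z$. Then
$u=(\phi,a_x,a_y)^T$, $K={\rm diag}(k,\omega,\omega)$ and
$C={\rm diag}(1,-1,-1)$. The matrix $\beta\sigma$ is replaced by the real
symmetric matrix whose only nonzero entries are $gB_x$ and $gB_y$, in the first
row and column. The derivation of (\ref{sumrule}) is unchanged, with
$\beta(z)\beta(z')$ read as a scalar product. Only the criterion for $\tau=0$,
which is not needed here, is different.

By Jacobi's identity for minors, $T=|E/D|^2$ is now the squared modulus of the
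determinant of the $2\times2$ photon transmission block. This block is a
contraction, so $T$ is at most the transmission probability of any single
incident polarization. Hence $T\le1-P_f-P_b$ again. Eqs.~(\ref{takagi}) and
(\ref{detbound}) hold for $3\times3$ matrices, and the low frequency reflection
is again nonzero. So (\ref{bound}) holds for any incident polarization and any
twisted magnet, helical ones included.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Magnets that Approach the Bound}

We now prove the converse. {\it Let $p_f,p_b\ge0$ be any measurable functions on
$(m,\infty)$ with $p_f+p_b<1$ and $W[p_f,p_b]<\infty$. There is a sequence of
smooth magnets of finite length and fixed direction for which $P_f\to p_f$ and
$P_b\to p_b$ almost everywhere, while $\frac\pi2g^2U\to W[p_f,p_b]$.} By
(\ref{bound}) and Fatou's lemma, no sequence with these limiting spectra can have
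a smaller limiting energy.

We use a slowly chirped field, as in adiabatic frequency conversion in optics
\cite{chirp}. For a smooth real function $b(q)$ with compact support in $q>0$, let
\be
\beta_\eps(z)=2\sqrt\eps\;b(-\eps z)\cos(\eps z^2/2).
\label{chirp}
\ee
By the Riemann-Lebesgue lemma, $\int\beta_\eps^2dz\to2\int b^2dq$ as $\eps\to0$.
The local wave number $q=-\eps z$ decreases along the beam. A photon of frequency
$\omega>m$ therefore meets first the backward resonance $q_b=\omega+k$, and then
the forward resonance $q_f=\omega-k$. We must show that nothing else contributes
as $\eps\to0$. Below, $\omega$ and $b$ are fixed, and the constants in $O(\cdot)$
do not depend on $\eps$ or on the parameter $R$.

Write $u=K^{-1/2}(e^{iKz}c_++e^{-iKz}c_-)$ and
$u'=iK^{1/2}(e^{iKz}c_+-e^{-iKz}c_-)$. The four amplitudes $c_j$ have distinct
wave numbers $\lambda_j\in\{\pm k,\pm\omega\}$, with signs $\eta_j$. In the
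variable $s=\eps z$, Eq.~(\ref{eom}) is exactly
\be
\frac{dc}{ds}=Xc,\qquad
X=\frac{\mu(s)}{\sqrt\eps}\sum_\alpha J_\alpha e^{i\Phi_\alpha/\eps},\qquad
\mu(s)=\frac{b(-s)}{2\sqrt v}.
\label{modes}
\ee
Here $\alpha=(j,l,\pm)$, where $j$ and $l$ belong to different species. The only
nonzero entry of $J_\alpha$ is $(J_\alpha)_{jl}=i\eta_j$, and
$\Phi_\alpha=(\lambda_l-\lambda_j)s\pm s^2/2$. The flow conserves
$\sum_j\eta_j|c_j|^2$.

Fix a compact interval of $s<0$ whose interior contains the support of $\mu$ and
the points $-q_b$, $-q_f$. Let $d(s)$ be the distance to the nearer of these two
points, so that $|\Phi_\alpha'|\ge d$. For large $R$, remove the two windows
$d<R\sqrt\eps$. What remains consists of four intervals, on each of which $d$ is
monotone.

On one such interval put $c=(1+Y)w$, where
\be
Y=\sqrt\eps\,\mu\sum_\alpha
\frac{J_\alpha e^{i\Phi_\alpha/\eps}}{i\Phi_\alpha'}=O(\sqrt\eps/d).
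\ee
Since $Y'=X+O(\sqrt\eps/d^2)$ and $XY=O(1/d)$, we get
\be
w'=\bigl[XY+O(\sqrt\eps/d^2)\bigr]w,\qquad
XY=\mu^2\sum_{\alpha,\alpha'}
\frac{J_\alpha J_{\alpha'}}{i\Phi_{\alpha'}'}\,
e^{i(\Phi_\alpha+\Phi_{\alpha'})/\eps}.
\ee
In a nonzero term the total phase is constant only if $\alpha=(j,l,\pm)$ and
$\alpha'=(l,j,\mp)$. Such terms are diagonal and purely imaginary. We remove them
by a diagonal unitary transformation, whose phases have derivatives $O(1/d)$.

Every other term then has the form $f e^{i\Psi/\eps}$, with $f=O(1/d)$,
$f'=O(1/d^2)$, and $\Psi$ a fixed polynomial of degree one or two. By van der
Corput's lemma \cite{Stein}, the integral of $e^{i\Psi/\eps}$ over any
subinterval is $O(\sqrt\eps)$. Let $Y_2$ be the primitive of the sum of these
terms that vanishes at the end of the interval where $d$ is largest. Integration
by parts gives $Y_2=O(\sqrt\eps/d)$. A further substitution by $1+Y_2$ leaves a
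generator that is $O(\sqrt\eps/d^2)$, and its integral is $O(1/R)$. Thus the
propagator across each of the four intervals is a diagonal unitary matrix, up to
an error $O(1/R)$.

In the window around $s=-q$, put $s=-q+\sqrt\eps\,x$ with $|x|\le R$. The terms
of (\ref{modes}) that are not stationary at $-q$ have primitives that tend to
zero with $\eps$ at fixed $R$. They drop out by the same substitution. The
stationary terms couple two disjoint pairs of modes. Up to constant phases, each
pair obeys in the limit
\be
\frac{dc_1}{dx}=i\mu\,e^{ix^2/2}c_2,\qquad
\frac{dc_2}{dx}=i\eta\mu\,e^{-ix^2/2}c_1,\qquad \mu=\mu(-q).
\label{LZ}
\ee
At $q_f$ the pairs are $(\omega,k)$ and $(-\omega,-k)$, with $\eta=1$. At $q_b$
they are $(\omega,-k)$ and $(-\omega,k)$, with $\eta=-1$.

System (\ref{LZ}) is solved by parabolic cylinder functions. The diagonal
elements of its propagator over $[-R,R]$ have squared modulus tending to
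$e^{-2\pi\eta\mu^2}$ as $R\to\infty$. For $\eta=1$ this is the Landau-Zener
formula \cite{Zener}, and for $\eta=-1$ it is Rosenbluth's \cite{Rosenbluth}. For
$\eta=-1$ the two waves travel in opposite directions, and the transmission
probability is the reciprocal of this number. In both cases, then, an incoming
photon survives with probability $e^{-2\pi\mu^2}$, and otherwise leaves as an axion.

Up to an error that vanishes when $\eps\to0$ and then $R\to\infty$, the transfer
matrix is a product of the two window matrices and diagonal phases. The
scattering probabilities are uniformly continuous on bounded sets of flux
conserving transfer matrices. The second window reflects nothing, so there are no
multiple reflections and the phases do not affect the probabilities. We obtain
\be
P_b\to1-e^{-\pi b(q_b)^2/2v},\qquad
P_f\to e^{-\pi b(q_b)^2/2v}\Bigl[1-e^{-\pi b(q_f)^2/2v}\Bigr].
\label{limit}
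\ee

As $\omega$ runs over $(m,\infty)$, $q_f$ covers $(0,m)$ once and $q_b$ covers
$(m,\infty)$ once. We may therefore define $b\ge0$ by
\be
b(q_b)^2=\frac{2v}\pi\ln\frac1{1-p_b},\qquad
b(q_f)^2=\frac{2v}\pi\ln\frac{1-p_b}{1-p_f-p_b}.
\label{design}
\ee
With this choice the limits in (\ref{limit}) are $p_b$ and $p_f$. Since
$v|dq_b|=(1+v)\,d\omega$ and $v|dq_f|=(1-v)\,d\omega$, the limiting value of
$\frac\pi2g^2U$ is
\be
\frac\pi2\int_0^\infty b^2dq
=\int_m^\infty\Bigl[(1+v)\ln\frac1{1-p_b}
+(1-v)\ln\frac{1-p_b}{1-p_f-p_b}\Bigr]d\omega=W[p_f,p_b].
\ee

In general the function (\ref{design}) is only square integrable. Approximate it,
in $L^2$ and almost everywhere, by smooth $b_n$ with compact support in $q>0$.
Choose $\eps_n$ so small that the energy is within $1/n$ of its limit, and that
(\ref{limit}) holds for $b_n$ within $1/n$ outside a subset of $(m,m+n)$ of
measure $2^{-n}$. By the Borel-Cantelli lemma the probabilities then converge to
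$p_f$ and $p_b$ almost everywhere. This completes the proof. In particular, the
constants in (\ref{band}) and (\ref{all}) are optimal in this limiting sense.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

In the particle antiparticle picture, axions and photons mix because the analog
potential breaks charge conjugation. The sum rule (\ref{sumrule}) measures this
breaking exactly, for any profile, mass and coupling. It shows that the least
magnetic energy per unit area needed for the conversion spectra $p_f$ and $p_b$
is $2W[p_f,p_b]/\pi g^2$. Chirped magnets approach this value, and no nonzero
magnet, straight or twisted, attains it.

These statements concern the linearized planar system in vacuum, with no limit on
the length of the magnet. Plasma, mirrors and the vacuum birefringence of QED are
not included. For laboratory probabilities the logarithms can be replaced by
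their linear terms, and the higher orders matter when the mixing is strong.

\end{document}
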